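\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\e{{\varepsilon}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Closure properties with measurable coefficients]{Closure properties of solutions to parabolic inequalities with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{44A35, 35K10, 35R45}


\begin{abstract}
Let $u_1,u_2$ be nonnegative weak supersolutions of divergence form parabolic equations on $\R^d$ with measurable coefficients, and let $u^{1/p}=u_1^{1/p_1}*u_2^{1/p_2}$. We give an algebraic condition on the exponents and the ellipticity constants under which $u$ is a supersolution of the ordinary heat equation, and we prove that this condition is necessary for every $d\geq2$. We also find the exact range in which $\int u$ is monotone in time in all dimensions. This range can be strictly larger, and it is discontinuous at $p=2$. There are corresponding results for subsolutions, and the closure theorem extends to $n$-fold convolutions.
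\end{abstract}

\maketitle

\section{Introduction}

Given positive functions $u_1,u_2$ on $(0,\infty)\times\R^d$, define $u$ by
\begin{equation}\label{e:u}
u^{1/p}:=u_1^{1/p_1}*u_2^{1/p_2},
\end{equation}
the convolution being taken in space. Bennett and Bez \cite{BB} discovered that this operation respects heat inequalities. Suppose that
\begin{equation}\label{e:BB}
\frac1{p_1}+\frac1{p_2}=1+\frac1p,\qquad
\frac{p_1-1}{p_1^2}\,\sigma_2=\frac{p_2-1}{p_2^2}\,\sigma_1,\qquad
p\sigma=p_1\sigma_1+p_2\sigma_2,
\end{equation}
and that the $u_j^{1/p_j}$, along with several expressions in their derivatives, decrease rapidly. Their theorem states that if $p_j\geq1$ and $\partial_tu_j\geq\sigma_j\Delta u_j$ for $j=1,2$, then $\partial_tu\geq\sigma\Delta u$, and that the same holds with all these inequalities reversed. Integration in space then shows that
\begin{equation}\label{e:Q}
Q(t):=\|u_1(t,\cdot)^{1/p_1}*u_2(t,\cdot)^{1/p_2}\|_{L^p(\R^d)}
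\end{equation}
is monotone, which yields the sharp Young convolution inequality and its reverse form.

This theorem belongs to the heat-flow approach to Brascamp--Lieb inequalities of Carlen, Lieb and Loss \cite{CLL} and of Bennett, Carbery, Christ and Tao \cite{BCCT}. Toscani \cite{Toscani} studied the monotonicity of $Q$ further. Bennett and Bez \cite{BB2} combined the closure property with matrix Li--Yau estimates, and observed that for these exponents the flows have to be isotropic. Related closure properties were found by Bez and Nakamura \cite{BN} for inverse Brascamp--Lieb inequalities, and by Aoki et al.\ \cite{ABBMMS} for hypercontractivity under a curvature condition. For measurable coefficients, heat-flow monotonicity has been developed for \emph{pointwise} functions of the solutions, notably by Dragi\v{c}evi\'c and Volberg \cite{DV} and by Carbonaro and Dragi\v{c}evi\'c \cite{CD}. As far as we know, all previous results on \eqref{e:u} require constant coefficients, so that the operators commute with convolution.

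In this article we let $u_1$ and $u_2$ satisfy divergence form inequalities with arbitrary measurable, uniformly elliptic coefficients. We assume none of the relations \eqref{e:BB}, and we replace the decay hypotheses by local integrability. It turns out that $u$ still satisfies a heat inequality with \emph{constant} coefficients, in a range of parameters which we determine exactly.

\subsection{Main Results}

Fix a sign $\e$, equal to $1$ for supersolutions and to $-1$ for subsolutions. Let $0<p,p_j<\infty$ with $\e(p_j-1)>0$, let $0<\lambda_j\leq\Lambda_j<\infty$, and put
$$
\sigma_j:=\tfrac12(\Lambda_j+\lambda_j),\qquad \delta_j:=\tfrac12(\Lambda_j-\lambda_j),\qquad \kappa:=\max\{\e(p-1),0\}.
$$
Let $\mathcal S_j(\R^d)$ consist of the nonnegative $u_j\in L^\infty_{\rm loc}((0,\infty);L^2_{\rm loc})\cap L^2_{\rm loc}((0,\infty);H^1_{\rm loc})$ such that
\begin{equation}\label{e:rough}
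\e\big(\partial_tu_j-\dv(A_j\nabla u_j)\big)\geq0
\end{equation}
in the sense of distributions, for some measurable field of symmetric matrices $A_j(t,x)$ with eigenvalues in $[\lambda_j,\Lambda_j]$. We call $u_j$ \emph{localised} if it is positive and continuous and decreases exponentially in space, locally uniformly in time. We call it a \emph{classical solution} if, in addition, $u_j$ and $A_j$ are smooth, $A_j$ is independent of $t$, and equality holds in \eqref{e:rough}.

For vectors $\xi,\zeta$ in a real Hilbert space let
\begin{equation*}
L_j(\xi,\zeta):=\e\sigma_j\langle\xi,\eta\rangle-\delta_j|\xi||\eta|,\qquad\text{where }\eta:=(p_j-1)\xi+\zeta.
\end{equation*}
This depends only on the \emph{Gram triple} $(V,C,Z)=(|\xi|^2,\langle\xi,\zeta\rangle,|\zeta|^2)$, and we also write it as
\begin{gather*}
L_j[V,C,Z]=\e\sigma_j((p_j-1)V+C)-\delta_j\sqrt{VN_j},\\
N_j:=(p_j-1)^2V+2(p_j-1)C+Z.
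\end{gather*}
As a function of the Gram triple, $L_j$ is convex, homogeneous of degree one, and nonincreasing in $Z$.

\begin{theorem}\label{t:closure}
Let $\sigma\geq0$, and suppose that
\begin{equation}\label{e:crit}
L_1(\xi_1,\xi_2)+L_2(\xi_2,\xi_1)\geq\sigma\big(\e\langle\xi_1,\xi_2\rangle+\kappa\beta^2\big)
\end{equation}
for all $\xi_1=(\beta,h_1)$ and $\xi_2=(\beta,h_2)$ in $\R^2$. Let $d\in\N$, let $u_j\in\mathcal S_j(\R^d)$ for $j=1,2$, and let $u$ be given by \eqref{e:u}. If $u$ and $u^{1/p}$ are locally integrable on $(0,\infty)\times\R^d$, then
\begin{equation}\label{e:heat}
\e(\partial_tu-\sigma\Delta u)\geq0
\end{equation}
in the sense of distributions.

Conversely, if \eqref{e:crit} fails, then for every $d\geq2$ there are classical solutions $u_j\in\mathcal S_j(\R^d)$ for which \eqref{e:heat} fails.
\end{theorem}

The criterion can be evaluated in the two most natural cases. We speak of the \emph{symmetric case} when $p_j=q$, $\lambda_j=\lambda$ and $\Lambda_j=K\lambda$ for all $j$, and we then write
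$$
\tau:=\frac{K-1}{2\sqrt K},\qquad p_K:=\bigg(\frac{\sqrt K+1}{\sqrt K-1}\bigg)^2\in(1,\infty].
$$
When $\e(p-1)<0$, the criterion is the same as for $p=1$.

\begin{corollary}\label{c:explicit}
\begin{enumerate}
\item If $\delta_1=\delta_2=0$, then \eqref{e:crit} holds if and only if
$$
(\sigma_1+\sigma_2-\sigma)^2\leq4\sigma_1\sigma_2(p_1-1)(p_2-1)\quad\text{and}\quad\e(p_1\sigma_1+p_2\sigma_2-p\sigma)\geq0.
$$
\item In the symmetric case, \eqref{e:crit} holds for some $\sigma\geq0$ if and only if
\begin{align*}
\frac2q\Big(1+\frac{\tau}{\sqrt p}\Big)&\leq1+\frac1p\qquad\text{when $\e=1$ and $1\leq p\leq p_K$},\\
\frac2q\Big(1-\frac{\tau}{\sqrt p}\Big)&\geq1+\frac1p\qquad\text{when $\e=-1$ and $p\leq1$}.
\end{align*}
For $\e=1$ and $p>p_K$ the condition on $q$ is the same as for $p=p_K$.
\end{enumerate}
\end{corollary}

Under \eqref{e:BB}, both conditions in (1) hold with equality. We therefore recover the heat inequalities of \cite[Theorem 1]{BB}, apart from the degenerate cases $p_j=1$ or $\sigma_j=0$, without the decay hypotheses. Part (2) shows exactly how Young's relation $\frac2q=1+\frac1p$ has to be modified when the ellipticity ratio is $K$.

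For variable coefficients, the monotonicity of $Q$ is governed by a different criterion. Given $s_1,s_2>0$ with $s_1+s_2\leq1$, put
\begin{equation}\label{e:D}
C=\frac1p-1,\qquad V_j=C+\frac1{s_j},\qquad Z_j=\frac{(p-1)^2(1-s_{3-j})}{p\,(1+(p-1)s_{3-j})}.
\end{equation}
Then $V_jZ_j\geq C^2$, with equality if $s_1+s_2=1$. For $p\neq2$, let $\mathcal D_p$ be the set of all these tuples $(V_1,V_2,Z_1,Z_2,C)$. For $p=2$, let $\mathcal D_2$ be the convex hull of those with $s_1+s_2=1$.

\begin{theorem}\label{t:mon}
The following are equivalent.
\begin{enumerate}
\item $\e Q$ is nondecreasing for every $d\in\N$ and all localised $u_j\in\mathcal S_j(\R^d)$.
\item $\e Q$ is nondecreasing for every $d\in\N$ and all classical solutions $u_j\in\mathcal S_j(\R^d)$.
\item $L_1[V_1,C,Z_1]+L_2[V_2,C,Z_2]\geq0$ on $\mathcal D_p$.
\end{enumerate}
\end{theorem}

By the continuity and the two-sided gaussian bounds for fundamental solutions \cite{Aronson}, statement (1) covers the solutions whose initial data are compactly supported, finite, positive measures.

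\begin{corollary}\label{c:mon}
In the symmetric case with $\e=1$ and $p>1$, the statements in Theorem \ref{t:mon} hold if and only if
$$
q\geq\sup_{0<s\leq1/2}\frac{p+\tau(p-1)\sqrt{s(1-2s)w_p(s)}}{p-(p-1)s},
$$
where $w_p(s)=p/(1+(p-1)s)$ for $p\neq2$, and $w_2(s)=4/(4+s)$.
\end{corollary}

\begin{remark}
As $K\to1$ this threshold is $\frac{2p}{p+1}+O(\tau^2)$, whereas the threshold in Corollary \ref{c:explicit} is $\frac{2p}{p+1}+\frac{2\sqrt p}{p+1}\tau$. So $Q$ may be monotone for all admissible coefficients although \eqref{e:crit} fails for every $\sigma$. Moreover, if $K>1$ then the supremum is attained in $(0,\frac12)$, and $4/(4+s)<2/(1+s)$. Hence the threshold at $p=2$ is strictly smaller than its limit as $p\to2$. The reason is the identity $\|f*g\|_2=\|f*\tilde g\|_2$, where $\tilde g(x):=g(-x)$. Its failure for $p\neq1,2$ is a form of the Hardy--Littlewood majorant phenomenon \cite{HL}. Bennett, Bez and Carbery \cite{BBC} used that phenomenon to disprove heat-flow monotonicity for the Hausdorff--Young inequality.
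\end{remark}

\subsection{Iterated convolutions}

Now let $n\geq2$, let $p_j,\lambda_j,\Lambda_j$ be as above for $j=1,\dots,n$, and let
$$
u^{1/p}:=u_1^{1/p_1}*\cdots*u_n^{1/p_n}.
$$
Consider vectors $\xi_1,\dots,\xi_n\in\R^n$ whose inner products $\langle\xi_j,\xi_k\rangle$, $j\neq k$, have a common value $C$. Let $\zeta_j$ be the point nearest the origin in the affine span of $\{\xi_k:k\neq j\}$, and let $\beta$ be the distance from the origin to the affine span of all $n$ vectors.

\begin{theorem}\label{t:iterated}
Let $\sigma\geq0$, and suppose that
\begin{equation}\label{e:critn}
\sum_{j=1}^nL_j(\xi_j,\zeta_j)\geq\sigma(\e C+\kappa\beta^2)
\end{equation}
for all such vectors. Then \eqref{e:heat} holds for every $d\in\N$ and all $u_j\in\mathcal S_j(\R^d)$ for which $u$ and $u^{1/p}$ are locally integrable. If \eqref{e:critn} fails, then \eqref{e:heat} fails for some classical solutions in some dimension.
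\end{theorem}

For $n=2$, condition \eqref{e:critn} is equivalent to \eqref{e:crit} by a rotation.

\begin{corollary}\label{c:iterated}
In the symmetric case with $\e(p-1)\geq0$, let $\bar p:=\min\{p,\frac{p_K}{n-1}\}$ if $\e=1$, and $\bar p:=p$ if $\e=-1$. Then \eqref{e:critn} holds for some $\sigma\geq0$ if and only if
$$
\e\,\frac nq\bigg(1+\frac{\e\tau}{\sqrt{(n-1)\bar p}}\bigg)\leq\e\Big(n-1+\frac1{\bar p}\Big).
$$
\end{corollary}

\subsection{Further results}

The matrix $A_j$ is allowed to depend on $u_j$. Every vector $J$ with $|J-\sigma_j\xi|\leq\delta_j|\xi|$ equals $A\xi$ for an admissible matrix $A$, namely $\sigma_jI$ plus a multiple of a reflection. Our theorems therefore apply to the quasilinear inequalities
$$
\e\big(\partial_tu_j-\dv\mathcal A_j(t,x,u_j,\nabla u_j)\big)\geq0,\qquad|\mathcal A_j(t,x,s,\xi)-\sigma_j\xi|\leq\delta_j|\xi|.
$$
These include the filtration equations $\partial_tu_j=\Delta\Phi_j(u_j)$ with $\lambda_j\leq\Phi_j'\leq\Lambda_j$ and, for suitable $\delta_j<\sigma_j$, linear equations with nonsymmetric coefficients.

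We do not claim that \eqref{e:crit} is necessary when $d=1$. The conditions in Theorems \ref{t:mon} and \ref{t:iterated} are optimal among those which do not depend on $d$. Apart from Theorem \ref{t:closure}, we do not determine the optimal range in a fixed dimension.

\section{Proof of Theorems \ref{t:closure} and \ref{t:iterated} and Corollaries \ref{c:explicit} and \ref{c:iterated}}\label{s:closure}

We begin with four lemmas, which will also be used in Section \ref{s:mon}. Throughout, $\chi_R:=\chi(\cdot/R)$ for $R\geq1$, where $\chi\in C_c^\infty(\R^d)$ takes values in $[0,1]$ and equals $1$ near the origin, and $\langle x\rangle:=(1+|x|^2)^{1/2}$.

A smooth positive function $f$ on $\R^d$ is \emph{tame} if it decreases exponentially and all derivatives of $\log f$ of positive order are bounded. Sums, tensor products and positive powers of tame functions are tame. So is the convolution of a tame function with a nonzero, nonnegative, exponentially decreasing function.

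Let $f_1,\dots,f_n$ be tame, or squares of functions in $C_c^\infty$, and let $f:=f_1*\cdots*f_n$. Write $x=y_1+\dots+y_n$, and let $\PP$ be the probability measure proportional to
\begin{equation}\label{e:P}
\omega(x)f_1(y_1)\cdots f_n(y_n)\,dy.
\end{equation}
The weight $\omega$ will be a nonnegative test function, the Dirac mass at the origin, or (for tame $f_j$) the function $f^{p-1}$. Write the $y_j$-marginal of \eqref{e:P} as $f_jG_j$, where $G_j(y_j):=\int\omega(x)\prod_{k\neq j}f_k(y_k)\,dy_k$, and set
$$
\xi_j:=\nabla\log f_j(y_j),\qquad\zeta_j:=-\nabla\log G_j(y_j),\qquad\xi_0:=\nabla\log f(x).
$$
The \emph{data} of $f_1,\dots,f_n$ are the numbers
$$
V_j:=\E|\xi_j|^2,\qquad Z_j:=\E|\zeta_j|^2,\qquad C:=\E\frac{\Delta f}{f}(x),\qquad W:=\E|\xi_0|^2.
$$

The first lemma is the conditioning argument behind Stam's inequality \cite{Stam}, \cite{Blachman}. It plays the role of the main lemma in \cite{BB}. Let $\mathcal C$ be the set of tuples $((V_j),(Z_j),C,W)$ such that each $(V_j,C,Z_j)$ is a Gram triple and, for all real $\theta_1,\dots,\theta_n$ with sum $1$,
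$$
0\leq W\leq C+\sum_k\theta_k^2(V_k-C),\qquad Z_j\leq C+\sum_k\theta_k^2(V_k-C)\quad\text{if }\theta_j=0.
$$
This is a convex cone, and it is stable under increasing any $V_j$.

\begin{lemma}\label{l:score}
For distinct $j,k\in\{1,\dots,n\}$,
$$
\E(\xi_k\mid x)=\xi_0,\qquad\E(\xi_k\mid y_j)=\zeta_j,\qquad\E\langle\xi_j,\xi_k\rangle=\E\langle\xi_j,\zeta_j\rangle=C.
$$
Consequently the data belong to $\mathcal C$.
\end{lemma}

\begin{proof}
A derivative of $f$ may be placed on any factor of the convolution. This gives the first identity, and also $\E\langle\xi_j,\xi_k\rangle=C$. The second identity follows by integrating by parts in $y_k$ in the expression for $\nabla G_j$, and it implies $\E\langle\xi_j,\zeta_j\rangle=C$. Finally, $\E|\sum\theta_k\xi_k|^2=C+\sum\theta_k^2(V_k-C)$, and conditional expectation is a contraction on $L^2(\PP)$.
\end{proof}

A \emph{minorant} of $L_j$ is a function $\ell[V,C,Z]=aV+a'C-a''Z$ with $a,a''\geq0$ such that $\ell\leq L_j$ on Gram triples. As with $L_j$, we also write it as $\ell(\xi,\zeta)$.

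\begin{lemma}\label{l:mult}
Let $\mathcal K$ be a nonempty convex cone of tuples in which each $(V_j,C,Z_j)$ is a Gram triple, and suppose that $\mathcal K$ is stable under increasing any $V_j$. Let $M$ be a linear function of $(C,W)$. If $\sum_jL_j[V_j,C,Z_j]\geq M$ on $\mathcal K$, then there are minorants $\ell_j$ of $L_j$ such that $\sum_j\ell_j[V_j,C,Z_j]\geq M$ on $\mathcal K$.
\end{lemma}

\begin{proof}
Let $M':=\sum_j\e\sigma_j((p_j-1)V_j+C)-M$. The image of $\mathcal K$ under the linear map $((V_j),(N_j),M')$ is disjoint from the open convex cone
$$
\Big\{(v,w,r)\in(0,\infty)^n\times(0,\infty)^n\times\R:\ r<\sum_j\delta_j\sqrt{v_jw_j}\Big\}.
$$
Hence some functional $\sum_j(\mu_jv_j+\nu_jw_j)-\rho r$ is positive on this cone and nonpositive on the image. Clearly $\rho\geq0$. Since $p_j\neq1$, increasing the $V_j$ gives a point of $\mathcal K$ at which all $V_j$ and $N_j$ are positive. This rules out $\rho=0$, so we may take $\rho=1$.

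It follows that $\mu_jv+\nu_jw\geq\delta_j\sqrt{vw}$ for all $v,w\geq0$, and in particular $\nu_j\geq0$. The functions $\ell_j:=\e\sigma_j((p_j-1)V+C)-\mu_jV-\nu_jN_j$ satisfy $\ell_j\leq L_j$, and $\sum\ell_j\geq M$ on $\mathcal K$. Letting $V_j\to\infty$ in the last inequality shows that the coefficient of $V$ in $\ell_j$ is nonnegative.
\end{proof}

Minorants let us replace \eqref{e:rough} by an inequality which is convex and translation invariant, and which therefore survives mollification.

\begin{lemma}\label{l:reg}
Let $u_j\in\mathcal S_j(\R^d)$, let $\ell$ be a minorant of $L_j$, and let $\rho,r>0$. Let $f_j$ be the space-time convolution of $(u_j+\rho)^{1/p_j}$ with a nonzero, nonnegative kernel in $C_c^\infty((-r,r)\times\R^d)$. Then, for all $t>r$ and all nonnegative $g\in C_c^\infty(\R^d)$,
\begin{equation}\label{e:relaxed}
\e\int g\,\partial_tf_j\geq\int_{\{g>0\}}f_jg\;\ell(\nabla\log f_j,-\nabla\log g).
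\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(s):=(s+\rho)^{1/p_j}$ and $F:=\Phi(u_j)$. If $\e=1$, then $\Phi'$ and $\Phi''$ are bounded on $[0,\infty)$. If $\e=-1$, they are bounded on the range of $u_j$ over any compact set, because nonnegative weak subsolutions are locally bounded \cite{Moser}.

Let $g\geq0$ be a test function in space and time, and recall that $|\nabla g|^2/g$ is bounded on $\{g>0\}$. Mollify \eqref{e:rough}, multiply by $g$ and by $\Phi'$ evaluated at the mollification of $u_j$, integrate by parts, and pass to the limit. With $\xi=\nabla\log F$ and $\zeta=-\nabla\log g$, this gives the standard chain rule
$$
-\e\iint F\partial_tg\geq\e\iint Fg\,\langle A_j\xi,(p_j-1)\xi+\zeta\rangle.
$$
Since $\|A_j-\sigma_jI\|\leq\delta_j$, the right hand side is at least $\iint Fg\,L_j(\xi,\zeta)$. Therefore
$$
-\e\iint F\partial_tg\geq\iint\Big(a\,g\frac{|\nabla F|^2}{F}-a'\langle\nabla F,\nabla g\rangle-a''F\frac{|\nabla g|^2}{g}\Big).
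$$
The same inequality holds for translates of $F$. The first term on the right is convex in $F$, the other terms are linear, and all are homogeneous of degree one. So the inequality holds for $f_j$. Since $f_j$ is smooth and positive, we may localise to a single time.
\end{proof}

For the converse statements, we say that a sequence of data \emph{approximates} a tuple if the $V_j$, $C$ and $W$ converge to the entries of the tuple, and the lower limit of each $Z_j$ is at least the corresponding entry. To verify the last requirement we shall always use
\begin{equation}\label{e:lsc}
Z_j=\sup_\vartheta\E\big(2\langle\vartheta(y_j),\xi_k\rangle-|\vartheta(y_j)|^2\big),\qquad k\neq j,
\end{equation}
where $\vartheta$ ranges over bounded measurable vector fields, or equivalently over continuous ones with compact support.

\begin{lemma}\label{l:converse}
Suppose that one of the following holds for all classical solutions on $\R^d$.
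\begin{enumerate}[\rm(a)]
\item The inequality \eqref{e:heat}. In this case let $\omega$ be the Dirac mass at the origin, and let $M:=\e\sigma(C+(p-1)W)$.
\item $n=2$ and $\e Q$ is nondecreasing. In this case let $\omega:=f^{p-1}$ and $M:=0$.
\end{enumerate}
Then all tame $f_1,\dots,f_n$ on $\R^d$ satisfy
\begin{equation}\label{e:static}
\sum_j\E L_j(\xi_j,\zeta_j)\geq M,
\end{equation}
where $L_j$ is evaluated pointwise. If the hypothesis holds for every $d$, then $\sum_jL_j[V_j,C,Z_j]\geq M$ for every tuple of Gram triples approximated by data of tame functions.
\end{lemma}

\begin{proof}
Let $A_j$ be admissible, smooth, independent of $t$, and equal to $\sigma_jI$ outside a compact set. We seek a solution in the form $u_j=f_j^{p_j}v_j$ with $v_j(0,\cdot)=1$. Then $v_j$ has to solve a linear, uniformly parabolic equation whose coefficients are bounded together with all their derivatives. By the classical theory \cite{Friedman} and the maximum principle, there is a solution which, on every strip $[0,T]\times\R^d$, is bounded with all its derivatives and bounded away from zero. Thus $u_j$ is a classical solution, and we may differentiate under the integral sign up to $t=0$.

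Put $\eta_j:=(p_j-1)\xi_j+\zeta_j$. At $t=0$,
$$
\partial_t(u_j^{1/p_j})=\dv(A_j\nabla f_j)+(p_j-1)f_j\langle A_j\xi_j,\xi_j\rangle.
$$
Integrating against $G_j$ and summing, we find that $\sum_j\E\langle A_j\xi_j,\eta_j\rangle$ equals $\frac1p\partial_t\log u(0,0)$ in case (a), and $Q'(0)/Q(0)$ in case (b). In case (a) we also have $\frac1p(\Delta u/u)(0,0)=C+(p-1)W$. In both cases, therefore,
$$
\e\sum_j\E\langle A_j\xi_j,\eta_j\rangle\geq M.
$$
By dominated convergence this extends to all measurable admissible $A_j(y_j)$. Both $\xi_j$ and $\eta_j$ are functions of $y_j$, so we may take $A_j=\sigma_jI-\e\delta_jO_j$, where $O_j$ is a symmetric orthogonal matrix with $\langle O_j\xi_j,\eta_j\rangle=|\xi_j||\eta_j|$. This proves \eqref{e:static}.

Now apply \eqref{e:static} to the tensor powers $f_j^{\otimes l}$. The new $\xi_j$ and $\zeta_j$ consist of $l$ independent copies of the old ones, and $M$ is multiplied by $l$. By the law of large numbers, $l^{-1}\E|\xi_j||\eta_j|\to\sqrt{V_jN_j}$. This proves the last assertion for data of tame functions. It passes to the limit because $L_j$ is nonincreasing in $Z$.
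\end{proof}

\subsection{Proof of sufficiency in Theorems \ref{t:closure} and \ref{t:iterated}}

Given a point of $\mathcal C$, the matrix with diagonal entries $V_j$ and off-diagonal entries $C$ is positive semidefinite. It is therefore the Gram matrix of vectors as in Theorem \ref{t:iterated}, and for these vectors $\langle\xi_j,\zeta_j\rangle=C$, $Z_j\leq|\zeta_j|^2$ and $W\leq\beta^2$. Hence \eqref{e:critn} is equivalent to
\begin{equation}\label{e:cone}
\sum_jL_j[V_j,C,Z_j]\geq\sigma(\e C+\kappa W)\qquad\text{on }\mathcal C.
\end{equation}
Assume this, and let $\ell_j$ be the minorants given by Lemma \ref{l:mult}.

Fix a nonnegative $\psi\in C_c^\infty((0,\infty)\times\R^d)$. Let $f_j$ be as in Lemma \ref{l:reg}, with a standard mollifier of small radius $r$, and put $f^R:=(\chi_R^2f_1)*\cdots*(\chi_R^2f_n)$. At each time $t$ we apply Lemma \ref{l:score} to the functions $\chi_R^2f_j$ and the weight $\omega=\psi(t,\cdot)$. By homogeneity we need not normalise the measure \eqref{e:P}, and we take norms and inner products in its $L^2$ space.

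Let $\gamma_j:=\nabla\log\chi_R^2(y_j)$. For $g=\chi_R^2G_j$ we have $\nabla\log f_j=\xi_j-\gamma_j$ and $-\nabla\log g=\zeta_j-\gamma_j$. Summing \eqref{e:relaxed} over $j$ gives
\begin{equation}\label{e:cut}
\e\int\psi\,\partial_tf^R\geq\sum_j\ell_j(\xi_j-\gamma_j,\zeta_j-\gamma_j).
\end{equation}
The $j$th term differs from $\ell_j(\xi_j,\zeta_j)$ by a fixed linear combination of
\begin{gather*}
\|\gamma_j\|^2=4\int f_jG_j|\nabla\chi_R|^2,\qquad
\langle\gamma_j,\zeta_j\rangle=-\int f_j\langle\nabla\chi_R^2,\nabla G_j\rangle,\\
\langle\gamma_j,\xi_j-\gamma_j\rangle=-\int f_j\dv(G_j\nabla\chi_R^2).
\end{gather*}
In $\nabla G_j$ we let the derivative fall on $\psi$. Each of the three quantities is then at most a constant, depending only on $\psi$ and $\chi$, times
$$
\mathcal E(t):=\frac1R\int_{(\supp\chi_R)^n}\mathbf 1_{\supp\psi}(t,y_1+\dots+y_n)\prod_kf_k(t,y_k)\,dy.
$$
The data lie in $\mathcal C$, and $|\nabla f^R|^2/f^R\geq2\langle b,\nabla f^R\rangle-|b|^2f^R$ for each $b\in\R^d$. So \eqref{e:cut} yields
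$$
\e\int\psi\,(\partial_tf^R-\sigma\Delta f^R)\geq\sigma\kappa\int\psi\,\big(2\langle b,\nabla f^R\rangle-|b|^2f^R\big)-O(\mathcal E(t)).
$$

Integrate in $t$, move all derivatives onto $\psi$, and let $\rho,r\to0$. Since $u_j^{1/p_j}$ belongs to $L^\infty_{\rm loc}((0,\infty);L^1_{\rm loc})$, we have $f_j\to u_j^{1/p_j}$ in $L^n_{\rm loc}((0,\infty);L^1_{\rm loc})$. Hence the products $\prod_kf_k(t,y_k)$ converge in $L^1_{\rm loc}$. In the limit, $\int\mathcal E\,dt\leq R^{-1}\iint_{\supp\psi}u^{1/p}$. Letting $R\to\infty$ and using dominated convergence, we conclude that $f:=u^{1/p}$ satisfies
\begin{equation}\label{e:linear}
\e(\partial_tf-\sigma\Delta f)\geq\sigma\kappa\big(2\langle b,\nabla f\rangle-|b|^2f\big)
\end{equation}
in the sense of distributions, for every $b\in\R^d$.

Let $F$ be a mollification of $f$ plus a positive constant. Then $F$ satisfies \eqref{e:linear} pointwise. Choosing $b=\nabla F/F$ at each point gives
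$$
\e(\partial_tF-\sigma\Delta F)\geq\sigma\kappa\frac{|\nabla F|^2}{F}\geq\e\sigma(p-1)\frac{|\nabla F|^2}{F},
$$
that is, $\e(\partial_t-\sigma\Delta)F^p\geq0$. Since $f\in L^{\max\{1,p\}}_{\rm loc}$, we can let $F^p\to u$ in $L^1_{\rm loc}$, and \eqref{e:heat} follows.

\subsection{Proof of necessity in Theorem \ref{t:closure}}

Fix $d\geq2$, and assume \eqref{e:heat} for all classical solutions on $\R^d$. In case (a) of Lemma \ref{l:converse} with $n=2$ we have $y_2=-y_1$, and so
$$
\zeta_1=\xi_2,\qquad\zeta_2=\xi_1,\qquad C=\E\langle\xi_1,\xi_2\rangle,\qquad W=|\E\xi_1|^2.
$$
In this form, \eqref{e:static} extends to all $f_j=e^{w_j}$ such that $w_j$ is Lipschitz and $f_1(y)f_2(-y)$ is integrable. Indeed, subtract from $w_j$ a fixed large multiple of $(|y|-R)_+$ and mollify. This produces tame functions, and dominated convergence applies.

In proving \eqref{e:crit} we may assume, after a reflection, that $h_1\geq h_2$. Let $y'$ and $y''$ be the first two coordinates of $y$, and for $r>0$ take
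$$
w_1(y)=\beta y'-h_1|y''|-r|y|,\qquad w_2(y)=\beta y'+h_2|y''|-r|y|.
$$
The density of $y=y_1$ is proportional to $\exp(-(h_1-h_2)|y''|-2r|y|)$, and almost everywhere
$$
\xi_j=(\beta,-h_j\operatorname{sgn}y'',0,\dots,0)+O(r).
$$
Up to $O(r)$, the Gram matrix of $\xi_1,\xi_2$ is thus constant and equal to that of $(\beta,h_1),(\beta,h_2)$, and $W=\beta^2$. If $\kappa>0$, letting $r\to0$ in \eqref{e:static} gives \eqref{e:crit}.

If $\kappa=0$, replace $\beta y'$ by $\beta|y'|$ in $w_1$ and by $-\beta|y'|$ in $w_2$. The density and the limiting Gram matrix are unchanged, but now $W=0$. Again \eqref{e:crit} follows.

\subsection{Proof of necessity in Theorem \ref{t:iterated}}

Assume \eqref{e:heat} for all classical solutions in all dimensions, and let $\xi_j,\zeta_j,\beta,C$ be as in the statement of the theorem. Increasing every $|\xi_j|^2$ by a small amount, with $C$ fixed, makes the vectors linearly independent. As this amount tends to zero, $|\zeta_j|$ and $\beta$ decrease to their original values. We may therefore assume linear independence.

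Put $H_j:=|\xi_j|^2-C$ and consider the functions $f_j(y):=\exp(\beta y-H_jy^2/2)$ on $\R$. On the hyperplane $\sum y_j=0$ we have $\sum H_jy_j^2=|\sum y_j\xi_j|^2$. So the measure $\PP$ associated with the Dirac weight is a centred gaussian on this hyperplane. We mark its data with primes; thus $\xi_j'=\beta-H_jy_j$ and $W'=\beta^2$. Integration by parts in the hyperplane shows that the identities of Lemma \ref{l:score} hold and that $V_j'-C'=H_j$.

Let $\theta$ minimise $C+\sum\theta_k^2H_k$ subject to $\sum\theta_k=1$. The minimum is $\beta^2$, and $\theta_kH_k$ is independent of $k$. Hence $\sum\theta_k\xi_k'=\beta$, so that $C'+\sum\theta_k^2H_k=\beta^2$. It follows that $C'=C$ and $V_j'=|\xi_j|^2$.

Next let $\theta$ be the minimiser under the further constraint $\theta_j=0$. Then $\theta_kH_k$ is independent of $k\neq j$, so $\sum\theta_k\xi_k'$ is a function of $y_j$ and therefore equals $\zeta_j'$. Hence $Z_j'=|\zeta_j|^2$.

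By dominated convergence and \eqref{e:lsc}, these data are approximated by those of $g_j:=\chi_R^2f_j$ as $R\to\infty$. The data of the $g_j$ are in turn approximated by those of the tame functions $g_j+\rho e^{-\langle y\rangle}$ as $\rho\to0$; for the domination we use the subadditivity of $g\mapsto|g'|^2/g$. If $\kappa>0$, Lemma \ref{l:converse} now gives \eqref{e:critn}.

If $\kappa=0$, first replace $g_j$ by the even function $g_j(y-T_j)+g_j(-y-T_j)$, where $T_1=\dots=T_{n-1}=T$, $T_n=-(n-1)T$, and $T$ is large. Only two of the $2^n$ products of bumps meet the hyperplane, and they are reflections of each other. So $V_j$, $Z_j$ and $C$ are unchanged, while $W=0$. We conclude as before.

\subsection{Proof of Corollaries \ref{c:explicit} and \ref{c:iterated}}

When $\delta_1=\delta_2=0$, condition \eqref{e:crit} reads
\begin{multline*}
\e\big(\sigma_1(p_1-1)h_1^2+(\sigma_1+\sigma_2-\sigma)h_1h_2+\sigma_2(p_2-1)h_2^2\big)\\
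+\big(\e(p_1\sigma_1+p_2\sigma_2-\sigma)-\sigma\kappa\big)\beta^2\geq0.
\end{multline*}
The form in $h_1,h_2$ is nonnegative exactly under the first condition in Corollary \ref{c:explicit}(1). Taking $h_1=h_2$ then gives $\e(p_1\sigma_1+p_2\sigma_2-\sigma)\geq0$, so the coefficient of $\beta^2$ is nonnegative exactly under the second condition.

Corollary \ref{c:explicit}(2) is the case $n=2$ of Corollary \ref{c:iterated}, which we now prove. In the symmetric case all $L_j$ equal one function $L$, and $VN_j=((q-1)V+C)^2+VZ-C^2$. Hence
\begin{equation}\label{e:tau}
L[V,C,Z]\geq0\quad\Longleftrightarrow\quad\e((q-1)V+C)\geq\tau\sqrt{VZ-C^2}.
\end{equation}
By convexity it is enough to check \eqref{e:cone} at permutation invariant points, with $Z_j$ and $W$ as large as possible. By homogeneity and continuity we may also take $V_j-C=n$. Then
$$
V_j=W+n-1,\qquad C=W-1,\qquad Z_j=W+\tfrac1{n-1},\qquad W\geq0,
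$$
and \eqref{e:cone} becomes $nL\geq\e\sigma(pW-1)$, where $L$ is now a convex function of $W$.

Such a $\sigma\geq0$ exists if and only if $L\geq0$ wherever $\e(pW-1)\geq0$. Necessity is clear. For sufficiency, take $\sigma$ to be the infimum of $nL/(\e(pW-1))$ over the set where the denominator is positive. On the other side of $W=1/p$ the inequality then follows from convexity, since $L\geq0$ at $W=1/p$.

Writing $W=(n-1)s^2$ and using \eqref{e:tau}, we arrive at the condition
$$
\e q\geq\e\,\frac n{n-1}\cdot\frac{1+\e\tau s}{1+s^2}\qquad\text{for all $s\geq0$ with }\e\big((n-1)ps^2-1\big)\geq0.
$$
If $\e=-1$, then since $q>0$ it suffices to check the largest such $s$. If $\e=1$, the right hand side increases for $s\leq p_K^{-1/2}$ and decreases afterwards. In both cases the decisive value is $s=((n-1)\bar p)^{-1/2}$, as claimed.

\section{Proof of Theorem \ref{t:mon} and Corollary \ref{c:mon}}\label{s:mon}

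In this section $n=2$, and data are taken with respect to $\omega=f^{p-1}$. For tame pairs we have $W>0$, and integration by parts gives $C=(1-p)W$. Tensor products add data, and dilations multiply them by arbitrary positive constants. We use $W$ only to normalise, and omit it from the tuples.

\begin{lemma}\label{l:data}
Let a tame pair have $W=1/p$, and let $V_j'>V_j$ for $j=1,2$. Then there are $Z_j'\geq Z_j$ such that $(V_1',V_2',Z_1',Z_2',C)\in\mathcal D_p$.
\end{lemma}

\begin{proof}
Norms and inner products are taken in $L^2$ of the relevant probability measure.

\emph{The case $p\neq2$.} By Lemma \ref{l:score}, the vectors $e_j:=\xi_j-\xi_0$ are orthogonal to $\xi_0$, and
$$
\langle e_1,e_2\rangle=C-W=-1,\qquad\|e_j\|^2=V_j-C-1.
$$
Define $s_j$ by $1/s_j=V_j'-C$. Then $\|e_j\|^2\leq1/s_j-1$, and the Cauchy--Schwarz inequality gives $(1/s_1-1)(1/s_2-1)\geq1$, that is, $s_1+s_2\leq1$. Differentiating the weight in $G_1$ shows that $\zeta_1=(1-p)\E(\xi_0\mid y_1)$. Hence, for every real $\theta$,
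$$
Z_1\leq\|\theta\xi_2+(1-\theta)(1-p)\xi_0\|^2\leq\frac{(\theta p-p+1)^2}p+\theta^2\Big(\frac1{s_2}-1\Big).
$$
The minimum over $\theta$ is the value of $Z_1$ in \eqref{e:D}. The same argument applies to $Z_2$.

\emph{The case $p=2$.} Here $C=-\frac12$. Put $f_3:=\tilde f_1$ and $f_4:=\tilde f_2$, and consider the probability measure proportional to $\prod_{i=1}^4f_i(y_i)$ on $\sum y_i=0$. Its $(y_1,y_2)$-marginal is $\PP$. By Lemma \ref{l:score} and symmetry, $\langle\xi_i,\xi_k\rangle=-\frac12$ for $i\neq k$, $\|\xi_3\|^2=V_1$ and $\|\xi_4\|^2=V_2$.

Let $\xi_{ik}:=\nabla\log(f_i*f_k)(y_i+y_k)$. This is the conditional expectation of $\xi_i$ given the two variables other than $y_i$ and $y_k$. Thus, if $i,k,j,l$ are distinct,
$$
\langle\xi_{ik},\xi_j\rangle=\langle\xi_{ik},\xi_{jl}\rangle=-\tfrac12,\qquad\E(\xi_{ik}\mid y_j)=\zeta_j.
$$
Moreover, $\xi_{34}=-\xi_{12}$ and $\xi_{23}=-\xi_{14}$, because $f_3*f_4$ and $f_2*f_3$ are the reflections of $f_1*f_2$ and $f_1*f_4$. In particular $\|\xi_{34}\|^2=\|\xi_{23}\|^2=\frac12$.

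Set $v:=\frac12(\xi_{34}+\xi_{23})$ and $v':=\frac12(\xi_{34}+\xi_{14})$, and define $m$ by $\|v\|^2=m/2$. Then $\|v'\|^2=(1-m)/2$, and
$$
\E(v\mid y_1)=\zeta_1,\qquad\langle v,\xi_1\rangle=-\tfrac12,\qquad\langle v,\xi_3\rangle=\tfrac12,\qquad\langle v,\xi_2\rangle=\langle v,\xi_4\rangle=0.
$$
Interchanging the indices $1,2$ and the indices $3,4$ interchanges $v$ and $v'$.

Let $H_j:=V_j'+\frac12$. Since $\langle v,\xi_3-\xi_1\rangle=1$ and $\|\xi_3-\xi_1\|^2<2H_1$, we have $mH_1>1$. Similarly $(1-m)H_2>1$, and so $0<m<1$. The quadratic polynomial $S$ with
$$
S(0)=\frac1{mH_1-1},\qquad S(m)=-1,\qquad S(1)=\frac1{(1-m)H_2-1}
$$
has one root in $(0,m)$ and one in $(m,1)$. Let $\nu$ be the probability measure on these roots with mean $m$. A direct calculation gives $m\int s^{-1}d\nu=1-S(m)/S(0)$, and likewise with $s$ replaced by $1-s$. Therefore
\begin{equation}\label{e:moments}
\int s\,d\nu=m,\qquad\int\frac{d\nu}s=H_1,\qquad\int\frac{d\nu}{1-s}=H_2.
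\end{equation}

If $\theta_1+\theta_2+\theta_3=1$, then $\zeta_1$ is the conditional expectation of $\theta_1\xi_3+\frac12\theta_2(\xi_2+\xi_4)+\theta_3v$ given $y_1$. Computing the norm of this vector and using \eqref{e:moments}, we obtain
\begin{align*}
Z_1+\frac12&\leq\int\Big(\frac{\theta_1^2}s+\frac{\theta_2^2}{2(1-s)}+\frac{\theta_3^2(1+s)}2+2\theta_1\theta_3+\theta_2\theta_3\Big)\,d\nu\\
&=\int\Big(\frac1{2-s}+\frac{S_\theta(s)^2}{2s(1-s)(2-s)}\Big)\,d\nu,
\end{align*}
where $S_\theta(s):=2\theta_1(1-s)-\theta_2s+\theta_3s(1-s)$; the two integrands are identical. Every polynomial of degree at most two which equals $-2$ at $s=2$ is of the form $S_\theta$. As $S(2)\neq0$, we may choose $S_\theta$ to be a multiple of $S$. This, and the symmetric argument, give
$$
Z_1\leq Z_1':=\int\frac{d\nu}{2-s}-\frac12,\qquad Z_2\leq Z_2':=\int\frac{d\nu}{1+s}-\frac12.
$$
By \eqref{e:moments}, $(V_1',V_2',Z_1',Z_2',C)$ is the $\nu$-average of the tuples \eqref{e:D} with $(s_1,s_2)=(s,1-s)$.
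\end{proof}

The next lemma adapts the example of Hardy and Littlewood \cite{HL}.

\begin{lemma}\label{l:HL}
If $p\neq1,2$, there is a bounded, compactly supported $\varphi\geq0$ on $\R$ such that $\|\varphi*\varphi\|_p<\|\varphi*\tilde\varphi\|_p$.
\end{lemma}

\begin{proof}
Let $k=4$ if $1<p<2$, and $k=3$ otherwise, so that $\binom pk>0$. For small $r>0$ put
\begin{gather*}
\varphi(x):=\big(1+r\cos x+r\sin((k-1)x)\big)\mathbf 1_{[-T,T]}(x),\\
P_\pm(x):=1+\tfrac{r^2}2\big(\cos x\pm\cos((k-1)x)\big).
\end{gather*}
On $[-2T,2T]$ we have $\varphi*\tilde\varphi=(2T-|x|)P_++O(1)$ and $\varphi*\varphi=(2T-|x|)P_-+O(1)$. Letting $T\to\infty$, we see that it suffices to show that $P_+^p-P_-^p$ has positive mean. In the binomial expansion, the terms of order less than $k$ have mean zero. The mean of $\cos^{k-1}(x)\cos((k-1)x)$ is $2^{1-k}$, so the mean of $P_+^p-P_-^p$ is $\binom pk k2^{2-k}(r^2/2)^k+O(r^{2k+2})$. This is positive for small $r$.
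\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{t:mon}}

Clearly (1) implies (2). We show that (3) implies (1). Let $\mathcal K$ consist of the data of all tame pairs in all dimensions, together with the tuples obtained from them by increasing the $V_j$. This is a convex cone. By (3), Lemma \ref{l:data} and continuity, $L_1+L_2\geq0$ on $\mathcal K$. Lemma \ref{l:mult} provides minorants with $\ell_1+\ell_2\geq0$ on $\mathcal K$.

Let $u_j\in\mathcal S_j(\R^d)$ be localised, and work on a compact interval of positive times. Let $f_j$ be the space-time convolution of $u_j^{1/p_j}$ with the kernel of unit mass proportional to $k_0(t/r)e^{-\langle x/r\rangle}$. Here $r$ is small, and $k_0(t):=\exp(-1/(1-t^2))\mathbf 1_{\{|t|<1\}}$. Each $f_j(t,\cdot)$ is tame. It satisfies \eqref{e:relaxed}, as one sees by truncating the kernel in space and letting $\rho\to0$ in Lemma \ref{l:reg}.

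Choose $\theta\in(0,1)$ with $\theta>1-p$. Since $|k_0'|\lesssim k_0^\theta$, H\"older's inequality gives $|\partial_tf_j|\lesssim f_j^\theta$, and then $|\partial_tf_j|*f_{3-j}\lesssim f^\theta$. As $f^{p-1+\theta}$ decreases exponentially, we may differentiate $\int f^p$ under the integral sign, and $G_j\partial_tf_j$ is integrable. Also $G_j$ is smooth, $f_jG_j$ is integrable, and $\xi_j,\zeta_j$ are bounded. So we may take $g=\chi_R^2G_j$ in \eqref{e:relaxed} and let $R\to\infty$. This gives
$$
\frac\e p\frac d{dt}\int f^p=\e\sum_j\int G_j\partial_tf_j\geq\Big(\int f^p\Big)\sum_j\ell_j[V_j,C,Z_j]\geq0.
$$
As $r\to0$, the $f_j$ converge pointwise to $u_j^{1/p_j}$ with a uniform exponential bound. Hence $\int f^p\to Q^p$, and (1) follows.

\subsection{Proof of necessity in Theorem \ref{t:mon}}

Call a tuple \emph{attainable} if it is approximated by data of tame pairs, in any dimensions. The attainable tuples form a convex cone, and a tuple approximated by attainable ones is attainable. By Lemma \ref{l:converse}, to prove that (2) implies (3) it suffices to show that every point of $\mathcal D_p$ is attainable.

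\emph{Step 1: a labelled model.} Given positive functions $g_1,g_2$ on $\R$ and a probability measure $\mu$ on $\R$, let $h:=\mu*g_1*g_2$. Let $\PP_0$ be the probability measure proportional to
$$
h(z+y_1+y_2)^{p-1}g_1(y_1)g_2(y_2)\,d\mu(z)\,dy_1\,dy_2.
$$
With $\xi_j:=(\log g_j)'(y_j)$, define the \emph{labelled data} by
$$
V_j:=\E\xi_j^2,\qquad C:=\E\xi_1\xi_2,\qquad Z_j:=\E|\E(\xi_{3-j}\mid z,y_j)|^2.
$$

Take $g_j(y)=e^{-y^2/2s_j}$, and let $\mu$ be the centred gaussian with variance $1-s_1-s_2$. Then $h$ is a multiple of $e^{-x^2/2}$, so $C=\int h^{p-1}h''/\int h^p=1/p-1$. Integration by parts with $y_1+y_2$ fixed gives $V_j-C=1/s_j$. Completing the square in $y_2$ gives
$$
\E(\xi_2\mid z,y_1)=\frac{(p-1)(z+y_1)}{1+(p-1)s_2},\qquad\E(z+y_1)^2=\frac{(1-s_2)(1+(p-1)s_2)}p,
$$
and similarly with the indices interchanged. So the labelled data are exactly \eqref{e:D}.

\emph{Step 2: tame functions and finitely many labels.} For $R\geq1$, replace $g_j$ by the tame function $\exp(-R(\sqrt{R^2+y^2}-R)/s_j)$, which decreases to $g_j$ as $R\to\infty$. Replace $z$ by a function $z_R$ of $z$ taking finitely many values, with $|z_R|\leq|z|$ and $z_R\to z$. The corresponding functions $h_R$ converge pointwise to $h$ with a uniform exponential bound. By Scheff\'e's lemma, the corresponding laws of $(z,y_1,y_2)$ converge to $\PP_0$ in total variation.

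We have $|\xi_j|\leq|y_j|/s_j$, and the moments $\E|y_j|^4$ remain bounded. To see this, let $h_{R,k}$ be obtained from $h_R$ by inserting the factor $|y_j|^k$ in the convolution. It too has a uniform exponential bound, and $\E|y_j|^4=\int h_R^{p-1}h_{R,4}/\int h_R^p$. This is clearly bounded if $p\geq1$. If $p<1$, H\"older's inequality gives $h_R^{p-1}h_{R,4}\leq h_{R,4/p}^p$.

It follows that $V_j$ and $C$ converge. Using \eqref{e:lsc} with $\vartheta(z_R,y_j)$, where $\vartheta\in C_c(\R^2)$, we see that \eqref{e:D} is approximated by labelled data with $g_1,g_2$ tame and $\mu$ finitely supported.

If $s_1+s_2=1$, then $\mu$ is a point mass and labelled data are ordinary data. This completes the proof for $p=2$. It does so for $p=1$ as well, since each point of $\mathcal D_1$ is a positive multiple of one with $s_1+s_2=1$.

\emph{Step 3: encoding the labels in extra variables.} Let $p\neq1,2$, let $g_1,g_2$ be tame, and let $\mu$ have masses $m_1,\dots,m_I$ at distinct points $z_1,\dots,z_I$. We show that the labelled data are attainable.

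Take $\varphi$ from Lemma \ref{l:HL} and a large integer $l$. On $(\R^l)^I$, let $\varphi_i$ be the tensor product of $lI$ functions of one variable, equal to $\tilde\varphi$ in the $i$th block and to $\varphi$ in the other blocks. Translate the $\varphi_i$ so that their supports are disjoint. Then $\Psi:=\varphi_i*\tilde\varphi_i$ does not depend on $i$, whereas for $i\neq i'$
$$
\frac{\|\varphi_i*\tilde\varphi_{i'}\|_p}{\|\Psi\|_p}=\bigg(\frac{\|\varphi*\varphi\|_p}{\|\varphi*\tilde\varphi\|_p}\bigg)^{2l}\longrightarrow0\qquad\text{as }l\to\infty.
$$
On $\R^{lI}\times\R$ define
$$
f_1(w,y):=\sum_im_i\varphi_i(w)g_1(y-z_i),\qquad f_2(w,y):=\sum_i\tilde\varphi_i(w)g_2(y).
$$
Then $f_1*f_2=D+X$, where the diagonal terms give $D=\Psi\otimes h$, and the other terms give $X\geq0$ with $\int X^p=o(\int D^p)$.

We compare the measure $(f_1\otimes f_2)(D+X)^{p-1}$, whose normalisation is $\PP$, with the measure obtained by keeping only the diagonal terms of $f_1\otimes f_2$ and using the weight $D^{p-1}$. The latter has mass $\int D^p$; call its normalisation $\PP'$. The total variation distance between the two measures is at most
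$$
\int_{\{X>0\}}X(D+X)^{p-1}+\int_{\{D>0\}}D\,\big|(D+X)^{p-1}-D^{p-1}\big|.
$$
This equals $\int((D+X)^p-D^p)$ if $p>1$, and is at most $2\int X^p$ if $p<1$. In both cases it is $o(\int D^p)$, so $\|\PP-\PP'\|_{TV}\to0$.

Under $\PP'$, the index $i$ is a function of $w_1$ and also a function of $w_2$, and $(z_i,y_1-z_i,y_2)$ has law $\PP_0$. Define the \emph{partial data} of $f_1,f_2$ by using only the derivatives $\xi_j=\partial_y\log f_j$, with $Z_j=\E|\E(\xi_{3-j}\mid w_j,y_j)|^2$ and $C=\E\xi_1\xi_2$. These derivatives are bounded independently of $l$. So, by \eqref{e:lsc}, the partial data approximate the labelled data as $l\to\infty$.

It remains to see that the partial data are attainable for fixed $l$. Convolve each $\varphi_i$ with the kernel of unit mass proportional to $e^{-\langle w/r\rangle}$. This makes $f_1$ and $f_2$ tame. As $r\to0$, the integrals $\int(f_1*f_2)^p$ converge by dominated convergence, and the densities of the probability measures converge $\PP$-almost everywhere. So these measures converge in total variation. The derivatives $\partial_y\log f_j$ stay bounded and converge $\PP$-almost everywhere. Hence the partial data of the tame pairs approximate those of the original pair.

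Finally, replace $w$ by $w/R$ in one of these tame pairs. The partial data are unchanged, and $\nabla_w\log f_j\to0$ uniformly as $R\to\infty$. So the partial data are attainable, and the proof of Theorem \ref{t:mon} is complete.

\subsection{Proof of Corollary \ref{c:mon}}

By convexity, averaging a point of $\mathcal D_p$ with its image under the interchange of indices does not increase $L_1+L_2$. The average has $V_1=V_2=V:=C+1/s$ for some $0<s\leq\frac12$, and $Z_1=Z_2\leq Z(s)$, where
$$
Z(s):=\frac{(p-1)^2(1-s)}{p(1+(p-1)s)}\quad\text{if }p\neq2,\qquad Z(s):=\frac3{4+s}-\frac12\quad\text{if }p=2.
$$
Indeed, $Z(s)$ is a concave function of $1/s$ in both cases, and for $p=2$ the average of the tuples with parameters $(s_1,1-s_1)$ and $(1-s_1,s_1)$ has $s=2s_1(1-s_1)$ and $Z_j=Z(s)$. Since $(V,V,Z(s),Z(s),C)$ itself belongs to $\mathcal D_p$, statement (3) of Theorem \ref{t:mon} is equivalent to $L[V,C,Z(s)]\geq0$ for all $0<s\leq\frac12$. Now
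$$
(q-1)V+C=\frac{q(p-(p-1)s)-p}{ps},\qquad VZ(s)-C^2=\frac{(p-1)^2(1-2s)w_p(s)}{p^2s},
$$
and the corollary follows from \eqref{e:tau}.

\end{document}
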